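# Information Complexity Can Converge Slower Than Quadratically

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast the $r$-round information complexity of a Boolean function converges to its unrestricted information complexity. For the two-bit AND the gap is $\Theta(1/r^2)$, and to our knowledge no slower example was known. We show that this rate is not universal: there are a total Boolean function and a prior, both independent of $r$, whose gap is $\Omega(r^{-1.9})$. The proof treats a protocol as a sequence of public signals. First, we show that any finite set of rational posteriors that can be approached from the prior can be made the set of optimal endpoints for some Boolean function. Next, we give an infinite set of endpoints that can only be approached slowly. Finally, we simulate that set by a finite one.

## 1 Introduction

Information complexity measures how much two players must reveal about their inputs in order to compute a function. It is an infimum over protocols of unbounded length, and the infimum need not be attained. Computing it, or approaching it with an actual protocol, therefore requires knowing how many rounds are enough.

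Braverman, Garg, Pankratov and Weinstein [2013] proved that $r$ rounds cost $\Theta(1/r^2)$ extra information for AND. Braverman and Schneider [2016, Open Problem 1.2] ask for the worst-case rate over all functions, with AND as their only lower bound. We study whether the quadratic rate holds for every function and prior. (We recall a conjecture of this kind in the 2013 paper as well.)

### 1.1 Original Contributions

We answer this question in the negative.

**Theorem 1.** *There are a total Boolean function $f$ on a finite domain, a rational prior $\mu$, and $c>0$ such that, for every $r\ge1$,*
$$\mathrm{IC}^r_\mu(f)-\mathrm{IC}_\mu(f)\ge c\,r^{-1.9}.$$

Thus, for a fixed truth table, accuracy $\varepsilon$ can require $\Omega(\varepsilon^{-10/19})$ rounds.

Our first step resembles the method of Bacchiocchi et al. [2022] for public signaling in ad auctions. They represent a scheme by the posteriors it induces, and confine these to a finite set, such as the $q$-uniform posteriors or the uniform distributions on subsets. We work in the reverse direction. We prescribe a finite set of $q$-uniform posteriors, and build a function whose near-optimal protocols must end close to it (Section 3).

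It then remains to find a finite set that is hard to approach (Sections 4–6). Ours forces a random walk with $K$ steps of length $L\approx K^{-1/2}$. Performing one step to precision $\delta L$ takes about $1/\delta$ rounds. Hence $r\approx K/\delta$ rounds leave an error of about $\sqrt K/r$, and the extra information is at least the square of the error. One instance contains such walks for arbitrarily large $K$.

We do not determine the best exponent. Our prior also lacks full support, although protocols must be correct on all inputs. Information cost is continuous in the prior, uniformly over protocols [Braverman and Schneider, 2016, Section 3.1]. So the bound $\Omega(\varepsilon^{-10/19})$ also holds for full-support priors that depend on $\varepsilon$. The rate for one fixed full-support prior remains open.

### 1.2 Related Works

Ma and Ishwar [2013] and Braverman et al. [2013] characterize information complexity by alternating concavification. Braverman and Schneider [2016] show that $(N/\varepsilon)^{O(N)}$ rounds suffice for truth tables of size $N$.

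The representation of signals by posteriors is that of Kamenica and Gentzkow [2011], and $q$-uniform posteriors were used in signaling by Cheng et al. [2015].

Bi-martingales are due to Aumann and Hart [1986]. Our basic step is a thin version of the classical four-point configuration found there and in Tartar [1993]. Products of positive parts are standard certificates for separate convexity; see Matoušek and Plecháč [1998].

## 2 Preliminaries

We use the model of Braverman and Schneider. Alice and Bob receive $(X,Y)\sim\mu$ and run a finite private-coin protocol. Its transcript $\Pi$ must determine $f$ on every input pair. A *round* is a maximal block of bits sent by one player.

Write $\mathsf H(\nu)=H(X|Y)+H(Y|X)$ for $(X,Y)\sim\nu$, and let $\nu_\Pi$ be the final posterior. The cost of the protocol is
$$I(X;\Pi|Y)+I(Y;\Pi|X)=\mathsf H(\mu)-\mathbb E\,\mathsf H(\nu_\Pi).\tag{1}$$
Its infimum is $\mathrm{IC}_\mu(f)$. The infimum over protocols with at most $r$ rounds is $\mathrm{IC}^r_\mu(f)$.

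**Representing Protocols.** A *bi-martingale* is a martingale $(a_s,b_s)_{s=0}^r$ on a finite probability space, with a deterministic start, in which Alice's vector $a$ and Bob's vector $b$ change in alternate rounds. For independent inputs, the posteriors along a protocol form a bi-martingale. Conversely, every bi-martingale of distributions is induced by a protocol. A function that is convex in each player's vector separately is a submartingale along every bi-martingale.

**Target Problems.** A *target problem* is a starting pair together with a set $S$ of pairs. It is *solvable* if uniformly bounded bi-martingales from that start make $\mathbb E\operatorname{dist}((a_r,b_r),S)$ arbitrarily small. Given a bounded region, $\mathrm{err}_r$ is the infimum of $\mathbb E\operatorname{dist}((a_r,b_r),S)^2$ over $r$-round bi-martingales in the region.

Constants $c,C>0$ depend only on the construction and the region. We write $t_\pm=\max(\pm t,0)$.

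## 3 From Finite Sets of Posteriors to Boolean Functions

Consider a solvable target problem with a finite set $S$ and rational data. After a rational affine change of coordinates, the start $(a_0,b_0)$, the set $S$ and the solving bi-martingales consist of pairs of distributions on $[d]$ bounded away from zero. Choose $q$ so that the distributions in $S$ are $q$-uniform, that is, all their entries are multiples of $1/q$.

Alice's *light input* $X^\circ\in[d]\times[q]$ has first coordinate drawn from $a_0$ and an independent uniform second coordinate. Bob's light input $Y^\circ$ is drawn independently in the same way from $b_0$.

A *box* for $(\alpha,\beta)\in S$ is a product $A\times B$ of sets of light inputs. For each $i$, the set $A$ has $q\alpha(i)$ elements with first coordinate $i$, and $B$ has $q\beta(i)$. List all boxes as $A_k\times B_k$, $k\le N$. They cover all pairs of light inputs.

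Fix a large projective plane with $\Delta$ points per line. Independently for each $k$, Alice also receives a point $P_k$ and Bob a line $L_k$, forming a uniformly random incident pair. This defines $\mu$. On all inputs, incident or not, let
$$f=\bigvee_{k\le N}\big[(X^\circ,Y^\circ)\in A_k\times B_k\ \text{ and }\ P_k\in L_k\big].$$
Verifying an incidence is expensive, so the players should agree on one box and verify only its incidence.

**Lemma 1.** *Fix $B_0$ and let $\Delta$ be large enough. Let $\nu$ be a distribution on $\operatorname{supp}\mu$ such that $f=1$ on the product of the supports of its marginals. Put $\mathsf H_k=H(P_k|L_k)+H(L_k|P_k)$ under $\nu$. If $\sum_k\mathsf H_k>(2N-1)\log\Delta-B_0$, then for some $k$ the light inputs always lie in $A_k\times B_k$ and $\mathsf H_k\le\log\Delta$.*

**Theorem 2.** *For every solvable finite rational target problem, there are a total Boolean $f$, a rational $\mu$ and a bounded region such that $\mathrm{IC}^r_\mu(f)-\mathrm{IC}_\mu(f)\ge c\cdot\mathrm{err}_r$ for all $r$.*

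## 4 An Infinite Target Set

### 4.1 The Graph

Time is divided into *periods* $k=0,1,\dots$, grouped into *stages* $\ell=7,8,\dots$. Stage $\ell$ has parameters
$$h_\ell=2^{-\ell},\qquad K_\ell=h_\ell^{-200},\qquad L_\ell=h_\ell^{101},\qquad\delta_\ell=h_\ell^{1600},$$
and consists of $K_\ell$ periods. Dropping the subscript, its *positions* are the points of $[-2,2]^2$ with coordinates in $8h^{1702}\mathbb Z$. Its steps are
$$s_0=(0,0),\quad s_1=(1,\delta),\quad s_2=(-\delta,1),\quad s_3=(-1,-\delta),\quad s_4=(\delta,-1).$$

For each period $k$ and position $z$, create two *hubs*, a *merge* $(k,z)$ and a *fork* $(k,z)$. Join hubs by directed paths of 16 edges:

- One path goes from merge $(k,z)$ to fork $(k,z)$.
- Path $\sigma$ goes from fork $(k,z)$ to merge $(k+1,z+Ls_\sigma)$. We use $\sigma=1,\dots,4$ if $\|z\|_\infty\le1$, and only $\sigma=0$ otherwise.

Merges of period $k$ lie in layer $32k$. Bob owns the even layers and Alice the odd ones. An interior vertex $i$ of a path has the position $z(i)$ of the hub that the path enters.

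Forgetting $k$ and $z$ maps each vertex to its *type*. The graph of types has two hubs and six paths. Every vertex has at most one neighbor of each type.

If layer $n$ is number $n'\in[0,32K)$ within its stage, give it the weight
$$x_n=h^{201}\big(2-n'/(32K)\big).$$
Then $\sum_nx_n\le1$ and $x_n-x_{n+2}\ge x_n/(32K)$.

Let vertex $i$ lie in layer $n$, in period number $k'$ of its stage, at position $z$. Its *name* $y_i$ lists $h$ and the base-$1/h$ digits of $k'/K$, $(z_1+4)/8$ and $(z_2+4)/8$. We use 200, 1702 and 1702 digits, each scaled to lie in $\{0,h,\dots,1-h\}$. Names therefore have a fixed dimension, and $y_i$ is at distance at least $h/2$ from the name of every other vertex of the same type. The *label* of $i$ is
$$\varphi_i=(1,\ x_n,\ y_i,\ \|y_i\|_2^2).$$

### 4.2 The Targets

A player's vector has scalar coordinates $t,u,R$ and one block $c_p$, of the dimension of a label, for each type $p$ that the player owns. Its *mass* is $t+R$.

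States and targets are normalized to mass one. Writing a vector as a sum of vectors of positive mass is then a martingale step.

For a directed path $i\to j\to i'$ with $j$ in layer $n$, define
$$\mathrm{Hold}(j,z,R)=(1,\ z_*,\ R,\ x_n\varphi_j),$$
$$\mathrm{Drop}(i,j,i')=(0,\ 0,\ x_{n-1},\ x_{n-1}\varphi_i-x_{n+1}\varphi_{i'}).$$
Each label is placed in the block of its type, and $z_*$ is $z_1$ for Alice and $z_2$ for Bob.

The set $M$ contains, for every such path and $R\in\{0,1\}$, the pair in which the owner of $j$ has $\mathrm{Hold}(j,z(i'),R)$ and the other player has $\mathrm{Drop}(i,j,i')$. The set $\Omega$ contains the four pairs of vectors $(1,\pm2,0,0)$.

Put $R_n=x_n+x_{n+2}+\cdots$. Bob starts at $\mathrm{Hold}(j_0,0,R_0)$, where $j_0$ is merge $(0,0)$. Alice starts at $\mathrm{Hold}(i_0,0,R_1)$, where $i_0$ is the successor of $j_0$.

**Lemma 2.** *The target problem $M\cup\Omega$ is solvable. Moreover, the solving bi-martingales can be chosen to end, except with arbitrarily small probability, exactly in $M$ or arbitrarily close to $\Omega$.*

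The set $M$ has a finite description. For a word $w$ over an alphabet $\{0,1\}^D$, put $y(w)=\sum_s2^{-s}w_s$ and $h(w)=2^{-|w|}$. Let $\xi(w)$ list the monomials in $y(w),h(w)$ up to a fixed degree. An *automatic family* is a set $\{(P\xi(w),Q\xi(w)):w\in\mathcal L\}$, with $P,Q$ rational matrices and $\mathcal L$ a regular language.

**Lemma 3.** *Up to normalization, $M$ is a finite union of automatic families. In each family both masses are at least one, and the Drop vector always belongs to the same player.*

## 5 A Finite Target Set

We replace $M$ by a finite device that reads $w$ letter by letter. It is a graph of *cells*.

**Cells.** There are two adjacent *roots*, one per player. For each nonempty family, take a deterministic automaton in which every state can reach acceptance. Record the parity of the word length in the state, so that there are no self-loops.

Each state is a cell, and each transition becomes a directed path with cells $0,\dots,12$. An *entry path*, also with cells $0,\dots,12$, leads from the root of the player with the Drop vector to the initial state. The other root serves as its cell $-1$. Ownership alternates along all paths.

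**Vectors.** A player's vector has one block per owned cell. Root blocks are vectors as in Section 4.2. The other blocks lie in the space of $\xi$, with the constant monomial as mass. The mass of a vector is the sum over its blocks.

Let $\mathcal X$ be the polytope of vectors in the space of $\xi$ with mass one and entries in $[0,1]$. For a family, let $\mathcal X_0\subseteq\mathcal X$ be the part where both images under $P,Q$ have mass at least one and the Drop player's image has $t=0$. Cells $1,\dots,11$ of the entry path use $\mathcal X_0$, and its cell $0$ uses the image of $\mathcal X_0$. All other non-root cells use $\mathcal X$.

Let $T_\sigma$ be the matrix of the substitution $(y,h)\mapsto((\sigma+y)/2,h/2)$, so that $\xi(\sigma w)=T_\sigma\xi(w)$. For consecutive cells $p\to q\to p'$, define a matrix $T$ as follows.

- If $p'$ is cell 1 or 2 of an entry path, $T$ is its owner's matrix $P$ or $Q$.
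- If $p'$ is cell 1 or 2 of a transition reading $\sigma$, then $T=T_\sigma$.
- Otherwise $T$ is the identity.

**Targets.** Let $\eta=10^{-5}$. The finite set $S$ consists of the following pairs, normalized.

1. *Transfers.* For $p\to q\to p'$, one player has $Tv$ in cell $p$ and $-(1-\eta)v$ in cell $p'$. The other has $v'$ in cell $q$. Here $v$ and $v'$ are vertices of the polytopes of $p'$ and $q$.
2. *Acceptances.* Cells 11 and 12 of a path entering an accepting state both contain $\xi(\emptyset)$.
3. The pairs of $\Omega$, placed in the roots.

The start is that of Section 4.2, placed in the roots.

A *test* is a product $F(A,B)=f_1(A)f_2(B)$ that vanishes on $M\cup\Omega$, where $f_1,f_2$ are sublinear and $0\le f_i\le\|\cdot\|$. The next lemma says that the finite problem inherits every test.

**Lemma 4.** *The problem $S$ is solvable. Given a bounded bi-martingale for it with $r\ge1$ rounds, put*
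$$e_s=\mathbb E[\operatorname{dist}((a_r,b_r),S)\mid\mathcal F_s].$$
*There are a bounded bi-martingale $(A_s,B_s)$ from the start of Section 4.2, whose masses may vary, and a stopping time $1\le\tau\le r$, with these properties.*

1. *For $s\le\tau$, every test satisfies $F(A_s,B_s)\le Ce_s^{0.999}$.*
2. *For $s<\tau$, both $A_s$ and $B_s$ have mass at least $1/2$.*
3. *If $e_\tau\le c$, then either $(A_\tau,B_\tau)$ is within $Ce_\tau$ of $\Omega$, or the player who does not move in round $\tau$ has $|t|\le Ce_\tau$.*

## 6 A Lower Bound on the Number of Rounds

### 6.1 A Single Step

The following potential falls by $\delta$ during one step of the walk, but by only $O(\delta^2)$ in expectation during one round.

**Lemma 5.** *For small $\delta$ there is a function $U(t,\alpha;t',\beta)$ on $\mathbb R^2\times\mathbb R^2$ with these properties.*

1. *With either argument pair fixed, $U$ is within $\delta^2|tt'|$ of a convex function of the other pair.*
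2. $|U|\le C(|t'\alpha|+|t\beta|+|tt'|)$.
3. *With $U_0=\delta$ and $U_1=\dots=U_4=0$, for every $\sigma$,*
$$|U-U_\sigma tt'|\le C|t'|\big(|\alpha-ts_{\sigma,1}|+t_-\big)+C|t|\big(|\beta-t's_{\sigma,2}|+t'_-\big).$$

### 6.2 Following the Graph

Fix a large stage $\ell$, with parameters $h,K,L,\delta$. Put $x=h_{\ell+2}^{201}$ and $\theta=h_{\ell+1}^{201}/2$.

Let $m_p$ be the first coordinate of block $c_p$. Let $m$ be the sum of the first coordinates of a player's blocks, and $\hat m$ the sum of the second coordinates.

For a vertex $i$ of type $p$ in a stage at most $\ell+1$, let $\lambda_i$ be the linear functional with
$$\lambda_i(\varphi_j)=h^2/16-\|y_j-y_i\|_2^2 .$$
Among labels of type $p$, it is positive only at $\varphi_i$. Choose a constant $C_1\ge1$ bounding all $|\lambda_i(\varphi_j)|$, and put $\kappa=10^{-4}/C_1$. Define
$$g_i=\Big(\lambda_i(c_p)-C_1\sum_{p''\to\,\cdot\,\to p}m_{p''}\Big)_+ ,$$
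where the sum is over the types two steps before $p$. Vertex $i$ is *lit* if its owner's vector satisfies
$$m_p\ge\kappa h^2x,\qquad g_i\ge\kappa h^4x/32,\qquad\hat m-\theta m\ge x^2/10 .$$

**Lemma 6.** *Let $s<\tau$ and $e_s\le h^{806}$. Suppose that a vertex $j$ of type $q$ is lit, and that $j$ and its neighbors lie in stages at most $\ell+1$. Then, up to errors $O(h^{403})$, the other player's vector satisfies:*

- *$c_p=m_p\varphi_i$ if $j$ has a neighbor $i$ of type $p$, and $c_p=0$ otherwise;*
- *$R\le t+\sum_{p\to q}m_p$.*

*Moreover, some neighbor of $j$ is lit.*

An accurate bi-martingale thus traces a walk on the graph. We apply Lemma 5 at each fork of stage $\ell$ and charge the errors between forks to the Drop targets. This gives the following bound.

**Theorem 3.** *For the problem $S$ and every bounded region, $\mathrm{err}_r\ge c\,r^{-1.9}$.*

Since $S$ is finite, rational and solvable, Theorems 2 and 3 imply Theorem 1.

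# Supplementary Material

### Proof of Lemma 1

Here $o(1)$ refers to $\Delta\to\infty$, uniformly in $\nu$. Put $\theta_k=2-\mathsf H_k/\log\Delta\ge0$, so that $\sum_k\theta_k\le1+o(1)$.

We first show that, for any points $p,p'$,
$$\Pr[p\in L_k\text{ or }p'\in L_k]\le\theta_k+o(1).\tag{2}$$
Let $W$ record whether this event occurs, the first of $p,p'$ that lies on $L_k$, and whether $P_k$ equals that point. On the event, given $W$, either $P_k$ is fixed or $P_k$ determines $L_k$. The two conditional entropies then sum to at most $\log\Delta$. Conditioning on $W$ lowers $\mathsf H_k$ by at most $2\log5$, which proves (2). The dual statement for lines also holds.

Fix an input of Alice in the support, with points $p_1,\dots,p_N$. Since $f=1$ against every input of Bob in the support, $\sum_k\Pr[p_k\in L_k]\ge1$. With (2), this gives
$$\Pr[p_k\in L_k]\ge\theta_k-o(1)\quad\text{for every }k,$$
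and some $k$ has $\theta_k\ge1/(2N)$. Fix this $k$.

If $P_k$ takes two values $p\ne p'$, inclusion–exclusion shows that the line through them has probability at least $\theta_k-o(1)$. By (2), two different lines through $p$ cannot both be this likely. So the support of $P_k$ lies on one line, as it also does if $P_k$ is constant. The dual of (2) now gives $\theta_k\ge1-o(1)$, and all other $\theta_{k'}$ are $o(1)$.

Consequently, if $P_k$ is not constant, then $L_k$ takes one value with probability $1-o(1)$, and dually. If neither were constant, we would have $\mathsf H_k=o(\log\Delta)$, contradicting $\theta_k\le1+o(1)$. So one is constant, and $\mathsf H_k\le\log\Delta$.

Finally, for any input of Alice in the support, incidences outside coordinate $k$ have total probability $o(1)$ by (2). For some input of Bob, therefore, only term $k$ can make $f=1$. So her light input lies in $A_k$. The same argument applies to Bob. ∎

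### Proof of Theorem 2

Put $\mathsf H^*=2\log q+(2N-1)\log\Delta$.

*Upper bound on $\mathrm{IC}_\mu(f)$.* Run a solving bi-martingale on the first coordinates of the light inputs. If it ends at distance $e$ from $(\alpha,\beta)\in S$, one more signal from each player reaches $(\alpha,\beta)$ exactly with probability $1-O(e)$.

Each player then announces a uniformly random side of a box for $(\alpha,\beta)$, among those containing the player's light input. The light posterior becomes uniform on a box $A_k\times B_k$. Alice sends $P_k$, and Bob confirms the incidence. If any step fails, they exchange their inputs.

This protocol is correct on all inputs, and its successful leaves have $\mathsf H=\mathsf H^*$. By (1), $\mathrm{IC}_\mu(f)\le\mathsf H(\mu)-\mathsf H^*$.

*Lower bound on $\mathrm{IC}^r_\mu(f)$.* Take an $r$-round protocol, and write $\mathbf P,\mathbf L$ for all the points and lines. Conditionally on $(\mathbf P,\mathbf L)$, it is a protocol on the independent light inputs. The posteriors of their first coordinates form an $r$-round bi-martingale $(a_s,b_s)$ from $(a_0,b_0)$.

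Since $f=1$ on $\operatorname{supp}\mu$, every final posterior $\nu$ meets the support condition of Lemma 1. By subadditivity,
$$\mathsf H(\nu)\le\sum_k\mathsf H_k+H(X^\circ|\mathbf P,\mathbf L)+H(Y^\circ|\mathbf P,\mathbf L).$$
Take $B_0=2\log d+1$. If the entropy condition of Lemma 1 fails, then $\mathsf H^*-\mathsf H(\nu)\ge1$.

Otherwise the light inputs lie in a box and $\sum_k\mathsf H_k\le(2N-1)\log\Delta$. Then $\mathsf H^*-\mathsf H(\nu)$ is at least the expected divergence of the conditional light posterior from the uniform distribution on that box.

By Pinsker's inequality, in both cases
$$\mathsf H^*-\mathsf H(\nu_\Pi)\ge c\,\mathbb E[\operatorname{dist}((a_r,b_r),S)^2\mid\Pi].$$
Taking expectations and using (1) completes the proof. ∎

### Proof of Lemma 2

Maintain Hold vectors at the two ends of an edge $i\to j$, with a common position $z$, and with $R=R_n$ at a vertex in layer $n$.

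If $j$ is a fork with $\|z\|_\infty\le1$, first change the position, measuring offsets in units of $L$. Each player splits their coordinate to $\pm\delta$. From $(\delta,\delta)$, Alice splits to $s_1=(1,\delta)$ or $(-\delta,\delta)$. The rotations of this move handle the other three corners. Repeating reaches some $s_\sigma$ with probability tending to one. Let $i'$ be the successor of $j$ on path $\sigma$. At all other vertices, let $i'$ be the unique successor.

With $j$ in layer $n$, the owner of $i$ now splits
$$\mathrm{Hold}(i,z(i'),R_{n-1})=\mathrm{Drop}(i,j,i')+\mathrm{Hold}(i',z(i'),R_{n+1}).$$
On the first branch, the other player splits $R$ into $0$ and $1$, reaching $M$. On the second branch, continue with the edge $j\to i'$.

After many layers, $R$ and the blocks are arbitrarily small. Splitting the position coordinates to $\pm2$ then ends close to $\Omega$. Truncating the loops at the finitely many forks visited loses arbitrarily little probability. ∎

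### Proof of Lemma 3

Fix the types of $i,j,i'$, the value of $R$, and the place where the stage changes, if it does. There are finitely many cases.

Let $|w|$ be the latest stage involved, and let $y(w)$ list the digits in the three names. A preceding stage has parameter $2h$, and its digits must be multiples of $2h$, which is a regular condition. After dividing the Drop vector by $h^{201}$, all coordinates are rational polynomials in $y$ and $h$, and both masses are at least one.

Apart from a lower bound on $|w|$, the remaining conditions for $i\to j\to i'$ to be a path are Boolean combinations of sign conditions on expressions
$$\sum_{k=0}^{k_0} h^k\psi_k(y),$$
where the $\psi_k$ are affine with integer coefficients.

Sign conditions that are affine in $(y,h)$ are regular, by binary addition with bounded carries [Büchi, 1960]. For the general case, note that each $\psi_k(y)$ is bounded and is a multiple of $h$. If $|\psi_0|>Ch$, its sign decides. Otherwise $\psi_0=nh$ for one of finitely many integers $n$. Divide by $h$, add $n$ to $\psi_1$, and use induction on $k_0$. ∎

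### Proof of Lemma 4

**Solvability.** Run Lemma 2 in the roots. At a point of $M$ with word $w$, follow the entry path and then the transitions of $w$. At each move, split the vector $Tv$ in cell $p$ into a transfer vector and $(1-\eta)v$ in cell $p'$. On the transfer branch, both players split to vertices of their polytopes and reach $S$. The remaining branch ends in an acceptance.

**Charts.** Along a directed route starting at cell $-1$ of an entry path, define linear maps $\Gamma_p$. They are the identity at the roots, and $\Gamma_{p'}=\Gamma_pT/(1-\eta)$ for consecutive cells $p\to q\to p'$.

A *chart* applies these maps to specified blocks of a player's vector and adds the results. It annihilates every transfer vector along its routes whose two cells it covers.

- The root chart $\pi$ covers the roots and cells $1,\dots,8$ of all entry paths.
- For a word $w$ readable by one of the automata, let $\gamma_w$ be the last path on its route. The chart $\pi_w$ covers cells $3,\dots,12$ of $\gamma_w$ and cells $1,\dots,8$ of all paths leaving the state reached.

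Set $(A_s,B_s)=(\pi a_s,\pi b_s)$.

The product $T_w=T_{w_1}\cdots T_{w_{|w|}}$ is the matrix of the substitution $(y,h)\mapsto(y(w)+2^{-|w|}y,\,2^{-|w|}h)$. Hence, for every word $w'$,
$$T_wv=\operatorname{mass}(v)\,\xi(ww')+O(2^{-|w|}\|v\|).\tag{3}$$
In particular, charts with $|w|\le n$ have norm at most $W=C(1-\eta)^{-6n}$.

**Basic inequalities.** Consider a product of nonnegative convex Lipschitz functions, one for each player, that vanishes on $S$. It is a submartingale with final value at most $Ce_r$, so it is at most $Ce_s$ at time $s$.

In this proof, write $v_p$ for the block in cell $p$ and $m_p$ for its mass. Inspecting $S$ shows that the following products vanish on it.

- (a) $\|v_p\|\|v_q\|$, for nonadjacent cells of different players.
- (b) $(-m_{11})_+\|v_{12}\|$, on any path.
- (c) $\big(-m_{k-1}-m_{k+1}/(1-\eta)\big)_+\|v_k\|$, for $k\in\{6,7\}$ on any path.
- (d) $|t(\pi v)|\,\|v_1\|$, on an entry path, where $v$ is the vector of the owner of cell $0$.

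Call a cell *heavy* if its mass is at least $\kappa_1=1/(2\cdot\text{maximum degree})$. Fix a small constant $\bar e$. By (a), when $e_s\le\bar e$, every heavy cell has a heavy neighbor.

We can therefore maintain a *current edge* with two heavy ends. After each round, keep the end of the player who did not move, and choose a heavy neighbor of it.

**Claim.** *Let $F$ be a test, $n\ge1$ and $|w|\le n$. If cells 6 and 7 of $\gamma_w$ are heavy at time $s$, then*
$$F(\pi_wa_s,\pi_wb_s)\le C_0W^2\big((n-|w|+1)e_s+2^{-n}\big).$$

This is trivial if $e_s>\bar e$. We use downward induction on $|w|$.

Let $|w|=n$, and choose $w'$ such that $ww'$ is accepted. By (a), all blocks outside cells $5,\dots,8$ are $O(e_s)$. By (c) and (3), each chart vector is within $CW(e_s+2^{-n})$ of a nonnegative multiple of the corresponding vector of the point of $M$ with word $ww'$. The test vanishes on those multiples, which gives the bound.

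Now let $|w|<n$. The *back edges* are edge $(2,3)$ of $\gamma_w$ and the edges $(11,12)$ of the other paths entering the same state. For a large constant $C_2$, consider the submartingale
$$\Phi=F(\pi_wa,\pi_wb)-C_2W^2\sum_{\text{back edges }pq}m_pm_q .$$
Initially the sum is $O(e_s)$ by (a). Start from the current edge $(6,7)$, and stop at the first of the following events.

1. *We have $e>\bar e$.* Then $\Phi\le CW^2e$.
2. *The current edge is a back edge.* Its term in the sum is at least $\kappa_1^2$. The other terms are at least $-Ce$ by (a) and (b). Hence $\Phi\le0$.
3. *The current edge is $(6,7)$ on an outgoing path reading $\sigma$.* By (a), the sum is $O(e)$, and the charts $\pi_w$ and $\pi_{w\sigma}$ differ by $O(We)$ on both vectors. So $\Phi$ is at most the inductive bound for $w\sigma$ plus $CW^2e$.
4. *Round $r$ is reached.* The nearest point of $S$ has positive mass at both ends of the current edge. It is therefore a transfer annihilated by $\pi_w$, or an acceptance that $\pi_w$ maps to multiples of a point of $M$. The sum vanishes there too. Hence $\Phi\le CW^2e$.

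Since $e$ is a martingale, optional stopping adds at most $CW^2e_s$ to the inductive bound. This constant does not depend on $C_0$, so the claim follows for $C_0$ large.

**Conclusion.** Suppose that a root is heavy. Repeat the argument with $\pi$ and no back edges. In event 4, the nearest point may now also belong to $\Omega$. We obtain
$$F(A_s,B_s)\le Cn(1-\eta)^{-12n}(e_s+2^{-n})\quad\text{for every }n\ge1.$$
For $0<e_s\le\bar e$, taking $n=\lceil\log_2(1/e_s)\rceil$ gives $F\le Ce_s^{0.999}$. For $e_s=0$ let $n\to\infty$, and for $e_s>\bar e$ the bound is trivial.

Let $\tau$ be the first round in which a player's non-root part has norm above a small constant $\kappa_0$, or $r$ if there is no such round. Property 2 follows. Up to and including time $\tau$, some root is heavy, which gives property 1.

For property 3, suppose first that the threshold is crossed. By (a), the mover has a block of norm at least $c$ in cell 1 of an entry path leaving the other player's root. Then (d) gives $|t|\le Ce_\tau$ for that other player.

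If the threshold is never crossed, the nearest point of $S$ belongs to $\Omega$. Indeed, for $\kappa_0$ small, every other point of $S$ has a non-root part of norm above $2\kappa_0$. ∎

### Proof of Lemma 5

Let $J(\alpha,\beta)$ be the sum of $(\alpha+\delta)_+(\beta-\delta)_+$ and its three images under quarter turns. Put $\varrho=|\alpha|+|\beta|$ and
$$Q=J+\delta-\frac{\delta}{1+\delta}\,\varrho .$$
Then $Q(s_\sigma)=U_\sigma$ for all five values of $\sigma$.

For fixed $\beta$, the function $J$ is convex and piecewise linear in $\alpha$. Its kinks are at $\pm\delta$, and its total slope increase is $|\beta-\delta|+|\beta+\delta|\ge2\delta$. Replacing $|\alpha|$ in $Q$ by a suitable convex combination of $|\alpha-\delta|$ and $|\alpha+\delta|$ therefore makes $Q$ convex in $\alpha$. This changes $Q$ by at most $\delta^2$. The same holds for $\beta$.

For $3\le\varrho\le4$ and small $\delta$, we have $Q+\delta^2\le\varrho^2/4+O(\delta)<3\varrho-6$. Define $\chi=(Q-3\varrho+6)_+$ for $\varrho\le4$, and $\chi=0$ elsewhere. Then $\chi$ is $C$-Lipschitz and supported in $\varrho\le3$. The function $3\varrho-6+\chi$ equals $Q$ at each $s_\sigma$. After the replacement above, it is locally convex in $\alpha$, hence convex.

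Set
$$U=3t'_+|\alpha|+3t_+|\beta|-6tt'+\mathbf 1[t,t'>0]\,tt'\chi(\alpha/t,\beta/t').$$
Property 2 is immediate.

For property 1, fix $(t',\beta)$. If $t'\le0$, then $U$ is convex in $(t,\alpha)$. If $t'>0$, make the replacement. For $t>0$, the result is the perspective of a convex function. Outside the cone $|\alpha|\le3t$, only the first three terms remain, and they are convex. So the function is continuous and locally convex away from the origin, hence convex.

For $t,t'>0$, property 3 follows from the Lipschitz bound on $3\varrho-6+\chi$. If $t\le0$, then $|U|\le3|t'\alpha|+6|tt'|$ and $|t|=t_-$, which suffices. The case $t'\le0$ is symmetric. ∎

### Proof of Lemma 6

Say that Bob owns $j$; the other case is symmetric. Up to constant factors, the following are tests. In each, the first factor is evaluated on Alice's vector.

- (T1) $\|c_p\|\cdot\|c_q\|$, for $p$ not adjacent to $q$.
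- (T2) $(-m_p)_+\cdot\|c_q\|$, for $p\to q$.
- (T3) $\big(R-t-\sum_{p\to q}m_p\big)_+\cdot\|c_q\|$.
- (T4) $\operatorname{dist}(c_p,\mathbb R\varphi_i)\cdot g_j$, for $p$ adjacent to $q$. Here $i$ is the neighbor of $j$ of type $p$, and $\varphi_i=0$ if there is none.
- (T5) $(x\cdot\mathrm{mass}-2m)_+\cdot(\hat m-\theta m)_+$.

All vanish on $\Omega$. The first three vanish on $M$ directly by the definitions of Hold and Drop.

For (T4), if Bob has a Hold vector, then $g_j>0$ only when he holds $j$, and then the first factor is zero. If Bob has a Drop vector, the first factor is nonzero only when Alice holds a vertex of type $p$. There are two cases.

- If $q\to p$, then $g_j>0$ only when the Drop starts at $j$. Alice then holds $i$.
- If $p\to q$, the type at which the Drop starts occurs in the sum subtracted in $g_j$. Since weights decrease, $g_j=0$.

For (T5), the quantity $\hat m-\theta m$ equals $x_n(x_n-\theta)$ on a Hold vector. On a Drop vector it equals $(x_{n-1}-x_{n+1})(x_{n-1}+x_{n+1}-\theta)$. If it is positive, Alice's vertices lie in stages at most $\ell+2$. There, every Hold and Drop vector has $2m\ge x\cdot\mathrm{mass}$.

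Since $j$ is lit, each second factor is at least $cx^2$. By Lemma 4, each first factor is $O(h^{805}/x^2)=O(h^{403})=o(x^2)$. This proves the two listed statements. It also gives $m\ge x/5$, and $m_p\ge-O(h^{403})$ for $p\to q$.

With $j$ in layer $n$, we have $x_{n+1}\ge2\theta$ and $\theta\ge x$. Therefore
$$\hat m-\theta m=(x_{n+1}-\theta)m+(x_{n-1}-x_{n+1})\sum_{p\to q}m_p+O(h^{403})\ge x^2/10 .$$

Suppose that a predecessor $i$ of $j$, of type $p$, has $m_p\ge\kappa h^2x$. The types subtracted in $g_i$ are not adjacent to $q$. So $g_i\ge\kappa h^4x/16-O(h^{403})$, and $i$ is lit.

Otherwise, the at most five predecessors contribute at most $5\kappa h^2x$ to $m$. One of the at most four successors $i$ then has $m_p\ge x/30$. It is lit because
$$g_i\ge h^2x/480-5C_1\kappa h^2x-O(h^{403}).\qquad∎$$

### Proof of Theorem 3

Take an $r$-round bi-martingale with $\mathbb E e_r^2=\varepsilon^2$, apply Lemma 4, and put $\rho_s=e_s^{0.999}$. Fix a large stage $\ell$ as in Section 6.2. Bob's coordinates are primed.

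**The walk.** Initially both ends of the edge $j_0i_0$ are lit. Lemma 6 lets us maintain a current edge with two lit ends, such that consecutive current edges share a vertex. Stop at the first of these events, giving priority in the order listed:

- (E1) $e_s>h^{806}$;
- (E2) $s=\tau$;
- (E3) the current edge contains a merge that has $\|z\|_\infty>1$ or lies in stage $\ell+1$.

On every path at a hub $H$, *mark for $H$* the two vertices at distances 4 and 5 from $H$. The *current hub* is initially $j_0$. It changes to $H$ whenever the current edge joins two vertices marked for $H$. Consecutive current hubs are thus the two ends of the path containing the current edge.

**The potential.** Let $v_k$ be the sum of $L^2(1+\delta^2)$ over all periods from $k$ on, each with its own stage's parameters. Then $v_0<1/2$. Let $n_k$ count the periods of stage $\ell$ before $k$, and put
$$G(k,z)=\delta K\big(1-\|z\|_2^2-v_k\big)-\delta n_k .$$
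For a merge $H=(k,z)$, let $V_H=G(k,z)tt'$. For a fork $H=(k,z)$, let
$$V_H=G(k,z)tt'-2\delta K\big[z_1(u-tz_1)t'+z_2(u'-t'z_2)t\big].$$
If the fork lies in stage $\ell$, add to $V_H$ the term
$$U\Big(t,\frac{u-tz_1}{L};\,t',\frac{u'-t'z_2}{L}\Big)-\delta tt'.$$

Put $d_z(A)=|u-tz_1|+t_-$ and $d_z(B)=|u'-t'z_2|+t'_-$. Let a path with interior position $z$ join $H$ and $H'$. By the definition of $G$, the functions $V_H$ and $V_{H'}$ agree at $t=t'=1$, $(u,u')=z$. Since $\delta K\le1$, Lemma 5(3) gives
$$|V_H-V_{H'}|\le(C/L)\big(d_z(A)+d_z(B)\big).\tag{4}$$

The *toll* of a marked vertex $i$ of type $p$ is $(m_p-\kappa h^2x/2)_+$, evaluated on its owner's vector, times $d_{z(i)}$ of the other player's vector. Define
$$\Phi_H=V_H+\Lambda\sum_{i\text{ marked for }H}\mathrm{toll}(i),\qquad\Lambda=\frac{C_3}{Lh^2x}=\Theta(h^{-304}).$$
Tolls are separately convex. By Lemma 5(1), one round lowers the conditional expectation of $\Phi_H$ by at most $C\delta^2$.

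When the current hub changes from $H$ to $H'$, all tolls of $H$ vanish by Lemma 6. The two ends of the current edge are lit, so their tolls sum to at least $(\kappa h^2x/2)(d_z(A)+d_z(B))$. For $C_3$ large, (4) shows that the change does not lower the potential.

The initial potential is at least $\delta K/8$. Therefore
$$\mathbb E\,\Phi_{\rm stop}\ge\delta K/8-C\delta^2r.\tag{5}$$

**The potential at the stop.** We use one more test and its mirror image:

- (T6) $(|u|-2t)_+\cdot\|B\|$.

At (E1), boundedness gives $\Phi\le C\Lambda$. Since $e^2$ is a submartingale, this event has probability at most $\varepsilon^2h^{-1612}$.

At (E3), the current hub is the merge just reached, and it has $G\le0$. Its tolls vanish by Lemma 6. Test (T6) gives $t,t'\ge-C\rho$. Hence $\Phi\le C\rho$.

At (E2), say that Alice does not move; the other case is symmetric. She still has a lit vertex, so the state is not within $Ce$ of $\Omega$. Lemma 4 gives $|t|\le Ce$, and (T6) gives $|u|\,\|B\|\le C\rho$. By Lemma 5(2), $|V_H|\le C\rho/L$. The toll of each of Bob's vertices is at most $C\|B\|(|u|+|t|)\le C\rho$.

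It remains to bound the toll of a marked vertex $i$ of Alice whose first factor is positive. Let $j$ be Bob's end of the current edge at time $\tau-1$. By Lemma 6, the types of $i$ and $j$ are adjacent. The paths at $H$ have distinct types, so $j$ is a neighbor of $i$. Thus $j$ has a unique predecessor $i^-$, of some type $p$, and a unique successor, both with position $z(i)$.

Up to a constant factor, the product
$$\big(\lambda_{i^-}(c_p)-C_1(\mathrm{mass}-m_p)\big)_+\cdot d_{z(i)}(B)$$
is a test. Indeed, on $M\cup\Omega$ its first factor is positive only at the Drop vector starting at $i^-$, and there the second factor is zero.

Lemma 6 at time $\tau-1$, together with $|t|\le Ce$, gives
$$\mathrm{mass}-m_p\le O(h^{403}),\qquad c_p=m_p\varphi_{i^-}+O(h^{403}).$$
Alice's mass is at least $1/2$, so the first factor is at least $h^2/64$. Hence $d_{z(i)}(B)\le C\rho/h^2$. Altogether, $\Phi\le C\Lambda\rho/h^2$ at (E2).

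**Conclusion.** Jensen's inequality gives $\mathbb E\rho_{\rm stop}\le\varepsilon^{0.999}$. Substituting the three bounds into (5),
$$\tfrac18h^{1400}-Ch^{3200}r\ \le\ Ch^{-306}\varepsilon^{0.999}+Ch^{-304}\cdot\varepsilon^2h^{-1612}.$$
Choose the first sufficiently large stage for which $r\le c_0h^{-1800}$, with $c_0$ small. The left side is then at least $h^{1400}/16$, and $h\ge c\,r^{-1/1800}$.

If $\varepsilon\le h^{1612}$, the first term on the right dominates, so $\varepsilon^{0.999}\ge ch^{1706}$ and $\varepsilon\ge ch^{1708}$. If $\varepsilon>h^{1612}$, the same bound holds directly. Therefore
$$\varepsilon^2\ge c\,r^{-3416/1800}\ge c\,r^{-1.9}.\qquad∎$$
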